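\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\IQ}{{\mathbb Q}}
\newcommand{\IR}{{\mathbb R}}
\DeclareMathOperator{\supp}{supp}
\newtheorem*{thm*}{Main Theorem}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\title[Sums of squares and property (T)]{A short proof of the sum of squares
criterion for Kazhdan's property (T)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
By a theorem of Ozawa, a finitely generated group $\Gamma$ with Laplacian $\Delta$
has Kazhdan's property (T) exactly when $\Delta^2-\kappa\Delta$ is a sum of hermitian
squares in ${\mathbb R}[\Gamma]$ for some $\kappa>0$. We give a short elementary proof
of this theorem and of its rational refinement. The main point is that if a normalized
function $f$ is positive definite on a finite subset of $\Gamma$, then so is
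$1/(1+t(1-f))$ for every $t>0$, because the latter is a geometric series in $f$.
\end{abstract}
\maketitle

\section{Introduction}
Kazhdan's property (T) is a condition on all unitary representations of a group
(see \cite{bhv}). Ozawa \cite{ozawa} discovered that it can always be certified by one
identity in the group algebra, and this led to the computer-assisted proofs of
property (T) in \cite{nt,kno,kkn,nitsche}. The purpose of this note is to give a
simpler proof of his theorem.

Throughout, $\mu$ is a symmetric probability measure on a group $\Gamma$, and its
support $S$ is finite and generates $\Gamma$. We regard any finitely supported
symmetric probability measure $\nu$ as an element of the real group algebra
$\IR[\Gamma]$, which carries the involution $x^*=x^{-1}$, and put
\[
\Delta_\nu=1-\nu=\frac12\sum_{x\in\Gamma}\nu(x)(1-x)^*(1-x).
\]
The spectrum of $\Delta_\mu$ in the full group $\mathrm{C}^*$-algebra
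$\mathrm{C}^*\Gamma$ lies in $[0,2]$. For $\kappa>0$, it misses the interval
$(0,\kappa)$ if and only if $\pi(\Delta_\mu^2-\kappa\Delta_\mu)\geq0$ for every
orthogonal representation $\pi$. As in \cite{ozawa}, we start from the classical fact
that property (T) is equivalent to the existence of such a $\kappa$
(\cite{valette}, Chapter 5 in \cite{bhv}, or Lemma 12.1.8 in \cite{bo}).

\begin{thm*}[Ozawa \cite{ozawa}]
Property $\mathrm{(T)}$ holds for $\Gamma$ if and only if
\[
\Delta_\mu^2-\kappa\Delta_\mu=\sum_{i=1}^n\xi_i^*\xi_i
\]
for some $\kappa>0$ and some $\xi_1,\ldots,\xi_n\in\IR[\Gamma]$.
Suppose in addition that $\mu$ is rational-valued. Then for every rational $\kappa>0$
such that the spectrum of $\Delta_\mu$ in $\mathrm{C}^*\Gamma$ lies in
$\{0\}\cup(\kappa,+\infty)$, one can write
$\Delta_\mu^2-\kappa\Delta_\mu=\sum_{i=1}^n r_i\xi_i^*\xi_i$
with positive $r_i\in\IQ$ and $\xi_i\in\IQ[\Gamma]$.
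\end{thm*}

The original proof takes place in the augmentation ideal, equipped with its finest
locally convex topology. It combines the Positivstellensatz for $\IR[\Gamma]$, the
fact that $\Delta_\mu$ is an order unit for that ideal, the Hahn--Banach theorem, and
Schoenberg's theorem on functions of conditionally negative type.
Nitsche \cite{nitsche} later showed, by duality on finite subsets of $\Gamma$ and a
limit of partial cocycles, that the identity is solvable exactly when there is no
nonzero harmonic cocycle. To pass from there to property (T), he appeals to Shalom's
theorem on reduced cohomology, and to recover the size of the spectral gap he uses
Proposition 4 of \cite{ozawa}. The criteria of \cite{bn,ln} concern the vanishing of
cohomology, which is tied to property (T) by the Delorme--Guichardet theorem.

Our proof of the equivalence uses neither the augmentation ideal nor order units,
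cocycles, Schoenberg's theorem, or a Positivstellensatz. It deals only with functions
from $\Gamma$ to $[-1,1]$, and runs as follows. If the identity has no solution, then
every ball carries a positive definite function $f$ that violates the spectral gap
inequality. We would like to take a limit as the balls grow, and the only obstacle is
that these functions may tend to the constant $1$. Replacing $f$ by $1/(1+t(1-f))$
moves it to a prescribed distance from $1$ and nearly preserves the violation. Now the
limit contradicts the spectral gap. The rational statement then follows by linear
algebra from the connectedness of balls.

Several ingredients have precedents. Working on finite subsets and passing to a limit
is in the spirit of \cite{nitsche}. The function $1/(1+t\psi)$ is a classical companion
of $\exp(-t\psi)$ (see \cite{bf}), and it takes over the role that the exponential has
in Lemma 3 of \cite{ozawa}. Gram matrices were used for this problem in \cite{nt}, and
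rounding a positive definite Gram matrix to a rational one is a standard device
\cite{pp}. The connectedness argument is a finite-dimensional substitute for Lemma 2
of \cite{ozawa}.

\section{Preliminary}
We extend each function $f\colon\Gamma\to\IR$ linearly to $\IR[\Gamma]$. Thus, if
$f(1)=1$, then
\[
f(\Delta_\nu)=\sum_{x\in\Gamma}\nu(x)(1-f(x)).
\]
Let $B\subset\Gamma$ be a finite set containing $1$. Write $\Sigma^2_B$ for the cone of
finite sums $\sum_i\xi_i^*\xi_i$ with all $\xi_i\in\IR[\Gamma]$ supported in $B$. Write
$P_B$ for the set of functions $f\colon\Gamma\to[-1,1]$ such that $f(1)=1$ and the matrix
$[f(x^{-1}y)]_{x,y\in B}$ is symmetric and positive semi-definite. The quadratic form of
this matrix is $\xi\mapsto f(\xi^*\xi)$, so every $f\in P_B$ is nonnegative on
$\Sigma^2_B$.

The set $P_B$ is convex, compact under pointwise convergence, and shrinks as $B$ grows.
It contains the constant function $1$. It is also closed under pointwise products,
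because the entrywise product of the Gram matrices of $(u_x)$ and $(v_x)$ is the Gram
matrix of $(u_x\otimes v_x)$ (Schur's product theorem).
If $g$ belongs to every $P_B$, then $g(\xi)=\langle\pi(\xi)v,v\rangle$ for an orthogonal
representation $\pi$ and a vector $v$. This is the GNS construction: $\Gamma$ acts by
left multiplication on the separated completion of $\IR[\Gamma]$ for the form
$g(\eta^*\xi)$, and $v$ is the class of $1$.

We also need the usual duality for positive semi-definite matrices.

\begin{lem}\label{lem:sep}
Let $h=h^*\in\IR[\Gamma]$ be supported in $B^{-1}B$. If $h\notin\Sigma^2_B$, then
$f(h)<0$ for some $f\in P_B$.
\end{lem}
\begin{proof}
The cone $\Sigma^2_B$ is the image of the positive semi-definite matrices under the map
$Q\mapsto\sum_{x,y\in B}Q_{x,y}\,x^{-1}y$. The coefficient of $1$ in this sum is the
trace of $Q$, so a convergent sequence in $\Sigma^2_B$ comes from a bounded sequence of
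matrices. Hence $\Sigma^2_B$ is closed in the finite-dimensional space of hermitian
elements supported in $B^{-1}B$. Separating $h$ from it, we get a symmetric function
$f$, vanishing off $B^{-1}B$, with $f(h)<0$ and $f\geq0$ on $\Sigma^2_B$. The matrix
$[f(x^{-1}y)]_{x,y\in B}$ is positive semi-definite with constant diagonal, so
$|f|\le f(1)$. As $f\neq0$, we may divide by $f(1)$.
\end{proof}

\section{Proof of Main Theorem}
Let $\nu$ be a finitely supported symmetric probability measure on $\Gamma$. We compare
$\Delta_\nu$ with $\Delta_\mu$. The case of interest is the convolution square
$\nu=\mu^2$, since
\begin{equation}\label{eq:id}
\Delta_\mu^2-\kappa\Delta_\mu=(2-\kappa)\Delta_\mu-\Delta_{\mu^2}.
\end{equation}
The following lemma is the key step.

\begin{lem}\label{lem:push}
Let $b>0$ and $0<\theta<1$. If some $f\in P_B$ satisfies
$f(\Delta_\nu)>b\,f(\Delta_\mu)$, then some $g\in P_B$ satisfies
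\begin{equation}\label{eq:g}
\min_{x\in\supp\nu}g(x)=\theta\quad\mbox{and}\quad
g(\Delta_\nu)\geq\theta b\,g(\Delta_\mu).
\end{equation}
\end{lem}
\begin{proof}
For $t>0$, the function
\[
g=\frac{1}{1+t(1-f)}=\sum_{k=0}^\infty\frac{t^k}{(1+t)^{k+1}}\,f^k
\]
is an average of pointwise powers of $f$, and hence lies in $P_B$. Since
$f(\Delta_\nu)>b\,f(\Delta_\mu)\geq0$, we have $f<1$ somewhere on $\supp\nu$. So we can
choose $t$ to make the minimum of $g$ on $\supp\nu$ equal to $\theta$. Now
$1-g=t(1-f)g$, where $g\le1$ everywhere and $g\geq\theta$ on $\supp\nu$. Therefore
\[
g(\Delta_\nu)\geq\theta t\,f(\Delta_\nu)\geq\theta b\,t\,f(\Delta_\mu)
\geq\theta b\,g(\Delta_\mu).\qedhere
\]
\end{proof}

\begin{prop}\label{prop:comp}
Let $0\le a<b$. If $\pi(a\Delta_\mu-\Delta_\nu)\geq0$ for every orthogonal
representation $\pi$, then $b\Delta_\mu-\Delta_\nu$ is a sum of hermitian squares in
$\IR[\Gamma]$.
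\end{prop}
\begin{proof}
Suppose it is not, and fix $\theta\in(a/b,1)$. By Lemmas~\ref{lem:sep} and
\ref{lem:push}, the compact set $\{g\in P_B: g\mbox{ satisfies \eqref{eq:g}}\}$ is
nonempty for every sufficiently large ball $B$ of the word metric. These sets are
nested, so they have a common point $g$. By the GNS construction, the hypothesis gives
$g(a\Delta_\mu-\Delta_\nu)\geq0$. Thus
\[
\theta b\,g(\Delta_\mu)\le g(\Delta_\nu)\le a\,g(\Delta_\mu).
\]
Since $\theta b>a$ and $g(\Delta_\mu)\geq0$, all three terms vanish. But then $g=1$ on
$\supp\nu$, contrary to \eqref{eq:g}.
\end{proof}

\begin{proof}[Proof of Main Theorem]
A sum of hermitian squares is positive in every representation, which gives the `if'
part. Conversely, let $\Gamma$ have property (T). We may assume $\Delta_\mu\neq0$, and
then the spectrum of $\Delta_\mu$ in $\mathrm{C}^*\Gamma$ has a least nonzero point
$\lambda\in(0,2]$. By \eqref{eq:id}, Proposition~\ref{prop:comp} applies with
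$\nu=\mu^2$, $a=2-\lambda$, and $b=2-\kappa$. It shows that
$\Delta_\mu^2-\kappa\Delta_\mu$ is a sum of hermitian squares for every
$\kappa\in(0,\lambda)$. This proves the equivalence.

Now let $\mu$ and $\kappa$ be as in the rational statement, so that $\kappa<\lambda$.
Pick $\kappa'\in(\kappa,\lambda)$, write
$\Delta_\mu^2-\kappa'\Delta_\mu=\sum_i\xi_i^*\xi_i$, and take a ball $B\supset S$,
centered at $1$, that supports all the $\xi_i$. The trivial representation gives
$\sum_i(\sum_x\xi_i(x))^2=0$. Hence each $\xi_i$ lies in the space $W$ with basis
$\{1-x:x\in B\setminus\{1\}\}$.

Call $(x,y)\in B\times B$ an edge with label $s$ if $x^{-1}y=s\in S$. In that case
$(x-y)^*(x-y)=(1-s)^*(1-s)$. Every $s\in S$ labels at least one edge, and sharing the
weight $\mu(s)/2$ equally among the edges with label $s$ yields
\[
\Delta_\mu=\sum_{\text{edges }(x,y)}w_{x,y}\,(x-y)^*(x-y),\qquad w_{x,y}>0.
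\]
These differences $x-y$ span $W$, because the ball is connected. So
$\Delta_\mu^2-\kappa\Delta_\mu=\sum_i\xi_i^*\xi_i+(\kappa'-\kappa)\Delta_\mu$ is the sum
of the hermitian squares of a spanning family of $W$. Expanding that family in the
basis, we obtain
\[
\Delta_\mu^2-\kappa\Delta_\mu=\sum_{x,y\in B\setminus\{1\}}Q_{x,y}\,(1-x)^*(1-y)
\]
with a positive definite matrix $Q$. This identity is a finite system of linear
equations over $\IQ$ in the symmetric matrix $Q$, so its rational solutions are dense
among its real ones. As positive definiteness is an open condition, we may take $Q$
rational. Completing squares gives $Q=\sum_j r_jv_jv_j^{\mathsf T}$ with positive
$r_j\in\IQ$ and rational vectors $v_j$. Then
$\Delta_\mu^2-\kappa\Delta_\mu=\sum_jr_j\eta_j^*\eta_j$, where
$\eta_j=\sum_xv_j(x)(1-x)\in\IQ[\Gamma]$.
\end{proof}

The Positivstellensatz alone characterizes property (T) by an infinite family of
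identities, one for each error term $\epsilon>0$ (Section 2 in \cite{ozawa}). We close
with a by-product of Lemma~\ref{lem:push}: one explicit $\epsilon$ is enough, and it can
be removed without enlarging the supports.

\begin{rem}
Let $0<\kappa<\lambda\le2$, let $B\supset S\cup\{1\}$ be finite, and put
$\epsilon=c(\lambda-\kappa)^2/16$, where $c$ is the least nonzero value of $\nu=\mu^2$.
Then
\[
\Delta_\mu^2-\lambda\Delta_\mu+\epsilon1\in\Sigma^2_B
\quad\Longrightarrow\quad
\Delta_\mu^2-\kappa\Delta_\mu\in\Sigma^2_B.
\]
Indeed, set $a=2-\lambda$, $b=2-\kappa$, and $\theta=(a+b)/(2b)$. If the conclusion
fails, then Lemmas~\ref{lem:sep} and \ref{lem:push} provide $g\in P_B$ satisfying
\eqref{eq:g}. In particular $g(\Delta_\nu)\geq c(1-\theta)$, and so
\[
-g(\Delta_\mu^2-\lambda\Delta_\mu)=g(\Delta_\nu)-a\,g(\Delta_\mu)
\geq\Bigl(1-\frac{a}{\theta b}\Bigr)g(\Delta_\nu)
\geq\frac{c(b-a)^2}{2b(a+b)}>\epsilon.
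\]
This contradicts the hypothesis, since $g$ is nonnegative on $\Sigma^2_B$.
\end{rem}

\end{document}
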